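# Computing the $n$-th Bernoulli number in time $O(n^{4/3}\log^3 n)$ and linear space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey showed that the Bernoulli number $B_n$ can be computed in $n^{4/3+o(1)}$ bit operations with $n^{4/3+o(1)}$ bits of memory, or in $n^{3/2+o(1)}$ bit operations with $n^{1+o(1)}$ bits. We remove this tradeoff. We compute $B_n$ deterministically in $O(n^{4/3}\log^3 n)$ bit operations with $O(n\log n)$ bits of memory. The memory is linear in the size of the output, and the time is smaller than the best previous bound even for unrestricted memory. The same bounds hold for Bernoulli polynomials at rational points, Euler numbers and generalized Bernoulli numbers.

## 1. Introduction

The Bernoulli numbers and polynomials are defined by

$$\frac{z}{e^z-1}=\sum_{k\ge0}B_k\frac{z^k}{k!},\qquad B_n(x)=\sum_{k=0}^n\binom nk B_kx^{n-k}.$$

For even $n$, the numerator of $B_n$ has $\Theta(n\log n)$ bits. We study the cost of computing it. *Time* means steps of a deterministic multitape Turing machine, and *space* counts all tape cells used, including the output.

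### Previous results

The Euler product method and the multimodular method of [5] take time $n^{2+o(1)}$. Harvey [6, Theorem 1] gave the first subquadratic algorithm. For $\frac13\le\alpha\le\frac12$, it uses

$$\text{time } n^{1+\alpha}\log^{4-\alpha+o(1)}n\quad\text{and}\quad\text{space } O(n^{2-2\alpha}\log^{1+2\alpha}n). \tag{1}$$

He also sketched a variant with time $n^{3/2}\log^{3+o(1)}n$ and space $O(n\log n)$.

Using the approximate functional equation, Johansson [8] computed Bernoulli and Euler numbers in time $n^{3/2+o(1)}$ and space $n^{1+o(1)}$. His recent paper [9, §1.5 and Corollary 5.5] obtains time $n^{3/2+o(1)}$ and space $O(n\log n)$ for these and many related sequences. To our knowledge these are the best previous bounds.

| Algorithm for $B_n$ | Time | Space |
|---|---|---|
| Harvey [6], $\alpha=1/3$ | $n^{4/3}\log^{11/3+o(1)}n$ | $O(n^{4/3}\log^{5/3}n)$ |
| Harvey [6], $\alpha=1/2$ | $n^{3/2}\log^{7/2+o(1)}n$ | $O(n\log^2n)$ |
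| Harvey [6], sketched variant | $n^{3/2}\log^{3+o(1)}n$ | $O(n\log n)$ |
| Johansson [9] | $n^{3/2+o(1)}$ | $O(n\log n)$ |
| **This paper** | $O(n^{4/3}\log^3n)$ | $O(n\log n)$ |

### New results

**Theorem 1.** *For $n\ge2$, the Bernoulli number $B_n$ can be computed, as a fraction in lowest terms, in*

$$\text{time } O(n^{4/3}\log^3n)\quad\text{and}\quad\text{space } O(n\log n).$$

*More generally, the same bounds hold for $B_n(a/f)$, uniformly for integers $a,f$ with $|a|\le n$ and $1\le f\le n$.*

Thus a single algorithm improves both bounds in (1) for every $\alpha$. In linear or quasilinear space, the time exponent falls from $3/2$ to $4/3$. Compared with the fastest previous algorithm, the space falls by a factor $n^{1/3}\log^{5/3}n$, to the optimal order.

We do not lower the time exponent $4/3$ for unrestricted space. In that setting our saving in time is a factor $\log^{2/3+o(1)}n$.

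Let $E_n(x)$ be the Euler polynomials and $E_n=2^nE_n(1/2)$ the Euler numbers. For a function $\chi$ of period $f$, put $B_{n,\chi}=f^{n-1}\sum_{a=1}^f\chi(a)B_n(a/f)$.

**Corollary 2.** *Fix a rational number $x$ and a periodic function $\chi$ with values in a number field. Each of $E_n$, $E_n(x)$ and $B_{n,\chi}$ can be computed exactly in time $O(n^{4/3}\log^3n)$ and space $O(n\log n)$.*

For these numbers the best previously stated time bound was $n^{3/2+o(1)}$, in any amount of space. Johansson [8, 9] suggested that Harvey's algorithm might extend to them.

### The method

We ignore logarithms in this outline. Harvey computes $B_n$ modulo $p^s$ for about $n^{1/3}$ primes $p\approx n^{1/3}$, with $s\approx n^{2/3}$. He uses a sum of the shape

$$\sum_{u \bmod p}u^{n-s}\,p^sF(u/p),$$

where the polynomial $F$ has degree about $s$ and is independent of $p$. The coefficients of $F$ occupy $n^{4/3}$ bits, and so do the values $F(u/p)$.

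Working modulo one small auxiliary prime $q$ at a time would shrink both. The obstacle is the set of weights $u^{n-s}\bmod p^s$. These also occupy $n^{4/3}$ bits, so we can afford neither to store them nor to recompute them many times.

The new step is to choose different integer representatives for the weights. Each representative is a product of three numbers from a short list and one value of a second polynomial $H$, which is also independent of $p$. The sum then becomes an integer $Z_p$ with $O(s\log n)$ bits. Modulo $q$, all the $Z_p$ can be read off from the short lists and from tables of $F$ and $H$ on $\mathbf F_q$. The short lists are cheap enough to recompute for each batch of primes $q$.

The initial congruence and the sharing of $F$ among the primes $p$ are adapted from [6]. The idea of lifting a modular computation to $\mathbf Z$ and then tabulating polynomials over small prime fields is due to Kedlaya and Umans [10].

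## 2. Standard tools

Logarithms are natural unless a base is shown, and $\widetilde O(T)$ means $O(T\log^{O(1)}T)$. A subroutine that takes time $T$ uses working space $O(T)$. See [4] for the standard algorithms below.

**(A) Multiplication.** Integers of $b$ bits can be multiplied in time $O(b\log b)$ [7]. By Newton iteration, the same holds for division with remainder. (We do not use the recent bound $O(b\log^{1-\kappa}b)$ with $\kappa=2^{-182}$ [12].)

An operation in $\mathbf F_q$, including inversion, takes time $O(\log^2q)$. For $k=O(q)$, Kronecker substitution multiplies polynomials of degree at most $k$ over $\mathbf F_q$ in time $O(k\log^2q)$. Newton iteration inverts a unit of $\mathbf F_q[z]/(z^k)$ within the same bound.

**(B) Arithmetic in linear space.** Multiplication and division with remainder of $b$-bit integers can be done in time $O(b\log^2b)$ and space $O(b)$.

To see this, use classical long multiplication and division [11, §4.3.1] in base $2^{\lceil b/\log b\rceil}$. There are $O(\log^2b)$ operations on numbers of one or two digits. By (A), each takes time $O(b)$, including the time to fetch its operands.

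**(C) Modular arithmetic.** On inputs of total length $b$, the following take time $\widetilde O(b)$: modular inversion, reduction of an integer modulo each member of a list of moduli, and Chinese remaindering.

**(D) Sorting and table lookup.** A *record* is a string of $O(\log n)$ bits. For $R\le n^{O(1)}$, merge sort orders $R$ records in time $O(R\log^2n)$ and space $O(R\log n)$.

Within the same bounds we can answer $R$ lookups in a table of $R$ key–value records. Number the requests and sort them together with the table by key, placing each table entry before the requests for it. Copy the values into the requests in one scan, and sort the requests back into their original order. No random access is needed.

We also use these facts about Bernoulli numbers.

* By the von Staudt–Clausen theorem, for even $k\ge2$ the denominator of $B_k$ is the product of the primes $\ell$ with $\ell-1\mid k$. Hence for every $k\geq 0$ the denominator is squarefree, and its prime factors are at most $k+1$.
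* Euler's formula $|B_k|=2\zeta(k)k!/(2\pi)^k$ for even $k\ge2$ gives $|B_k|\le k!$, which also holds for the remaining $k$. Therefore
$$\binom nk|B_k|\le n^k. \tag{2}$$
* Raabe's multiplication formula states that, for every integer $p\ge1$,
$$B_n(x)=p^{n-1}\sum_{j=0}^{p-1}B_n\Big(\frac{x+j}{p}\Big). \tag{3}$$
* Almkvist and Meurman [1] proved that $f^n(B_n(a/f)-B_n)\in\mathbf Z$ for all integers $a$ and $f\ne0$. This is not needed for $B_n$ itself, where $a=0$ and $f=1$.

## 3. Parameters

Let $n,a,f$ be as in Theorem 1. All estimates below are uniform in $a$ and $f$. We may assume that $n$ exceeds a suitable absolute constant, since only finitely many inputs remain.

Let $d$ be the denominator of $B_n$. Since $n$ has $n^{o(1)}$ divisors, $d$ has at most $n^{o(1)}$ bits. Our target is

$$Y=d\,f^nB_n(a/f),$$

which is an integer by [1]. For $a=0$ and $f=1$ it is the numerator of $B_n$. By (2),

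$$|Y|\le d\sum_{k=0}^n n^kf^k|a|^{n-k}\le 2d\,n^{2n}. \tag{4}$$

Put $\nu=\lceil n^{1/3}\rceil$ and $\lambda=\lceil\log_2n\rceil$, and define

$$s=\nu^2,\qquad m=n-s,\qquad N=4\nu\lambda,\qquad Q=12s\lambda,\qquad h=\lceil N^{1/3}\rceil.$$

Then $h\le N\le s<n$ and $s+1<Q/2$. We use two sets of primes:

$$\mathcal P=\{p:\ N/2<p\le N,\ p\nmid f\},\qquad \mathcal Q=\{q:\ Q/2<q\le Q\}.$$

The condition $p\nmid f$ excludes at most two primes, because $f\le n<(N/2)^3$. The prime number theorem gives

$$|\mathcal P|=O(n^{1/3}),\qquad |\mathcal Q|=O(s),\qquad \sum_{p\in\mathcal P}p\le N|\mathcal P|=O(s\log n), \tag{5}$$

and

$$\log\prod_{p\in\mathcal P}p^{s-2}\sim\frac{sN}{2}\sim\frac{2}{\log2}\,n\log n,\qquad 
\log\prod_{q\in\mathcal Q}q\sim\frac Q2\sim\frac{6}{\log 2}\,s\log n. \tag{6}$$

Since $2/\log2>2$ and $6/\log2>7$, it follows from (4) and (6) that

$$\prod_{p\in\mathcal P}p^{s-2}>2|Y|,\qquad \prod_{q\in\mathcal Q}q>n^{7s}. \tag{7}$$

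## 4. An integer lift of the congruence

Let $D$ be the product of all primes up to $s$. Then $D\le4^s$, and each $p\in\mathcal P$ divides $D$ exactly once. Define

$$F(X)=D\sum_{k=0}^{s-1}\binom nkB_kf^kX^{s-k},\qquad H(X)=\sum_{k=0}^{s-1}\binom mkX^k.$$

Both polynomials have integer coefficients, and neither depends on $p$. For $p\in\mathcal P$ and $u\in\mathbf Z$, the number

$$p^sF(u/p)=\sum_{k=0}^{s-1}\binom nkDB_k(fp)^ku^{s-k} \tag{8}$$

is an integer.

Let $U_p$ be the set of integers $a+fj$, with $0\le j<p$, that are not divisible by $p$. Since $p\nmid f$, this set contains exactly one representative of each nonzero class modulo $p$. Every $u\in U_p$ satisfies $|u|\le np$.

The following lemma is the analogue of Harvey's congruence [6, Proposition 2].

**Lemma 3.** *For every $p\in\mathcal P$,*

$$pDY\equiv d\sum_{u\in U_p}u^m\,p^sF(u/p)\pmod{p^s}.$$

*Proof.* Apply (3) with $x=a/f$, multiply by $pDf^n$, and expand each Bernoulli polynomial. This gives

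$$pDf^nB_n(a/f)=\sum_{j=0}^{p-1}\sum_{k=0}^n\binom nkDB_k(fp)^k(a+fj)^{n-k}.$$

Each $DB_k$ is $p$-integral, because $p\mid D$ and $B_k$ has squarefree denominator. So the terms with $k\ge s$ have $p$-adic valuation at least $s$. The terms with $p\mid a+fj$ have valuation at least $n>s$. By (8), the remaining terms sum to $\sum_{u\in U_p}u^mp^sF(u/p)$. Multiplying by $d$ gives the stated congruence between integers. ∎

We now replace the weights $u^m$. For $p\in\mathcal P$, let $g_p$ be the least primitive root modulo $p$. For $i\in\{0,1,2\}$ and $0\le c<h$, define integers $r_{p,i,c}$ and $\gamma_{p,i,c}$ by

$$\begin{aligned}
r_{p,i,c}&\equiv g_p^{\,ch^i}\pmod p,&\qquad& 0<r_{p,i,c}<p,\\
\gamma_{p,i,c}&\equiv r_{p,i,c}^{-m}\pmod{p^s},&& 0<\gamma_{p,i,c}<p^s.
\end{aligned}$$

We call the $\gamma_{p,i,c}$ the *seeds*. There are only $3h$ seeds for each $p$.

Let $0\le e<p-1$. Since $p\le h^3$, we can write $e=e_0+e_1h+e_2h^2$ with $0\le e_i<h$. Let $u_{p,e}$ be the element of $U_p$ congruent to $g_p^{-e}$ modulo $p$, and put

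$$w_{p,e}=u_{p,e}\,r_{p,0,e_0}\,r_{p,1,e_1}\,r_{p,2,e_2}-1.$$

Finally, define the integer

$$Z_p=\sum_{e=0}^{p-2}\gamma_{p,0,e_0}\,\gamma_{p,1,e_1}\,\gamma_{p,2,e_2}\;H(w_{p,e})\;p^sF(u_{p,e}/p). \tag{9}$$

The products and the sum in (9) are taken in $\mathbf Z$, with no reduction modulo $p^s$.

**Proposition 4.** *For every $p\in\mathcal P$,*

$$pDY\equiv dZ_p\pmod{p^s}\qquad\text{and}\qquad 2|Z_p|<n^{7s}.$$

*Proof.* By construction, $w_{p,e}\equiv g_p^{-e}g_p^{e}-1=0\pmod p$. The binomial theorem therefore gives

$$H(w_{p,e})\equiv(1+w_{p,e})^m=u_{p,e}^m\prod_{i=0}^2r_{p,i,e_i}^m\pmod{p^s}.$$

Multiplying by the three seeds, we obtain

$$\gamma_{p,0,e_0}\gamma_{p,1,e_1}\gamma_{p,2,e_2}H(w_{p,e})\equiv u_{p,e}^m\pmod{p^s}.$$

The map $e\mapsto u_{p,e}$ is a bijection onto $U_p$, so the congruence follows from Lemma 3.

For the size bound, recall that $|u_{p,e}|\le np$ and $fp\le np$. By (2) and (8),

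$$|p^sF(u_{p,e}/p)|\le D(np)^s\sum_{k<s}n^k\le(4n^2p)^s.$$

We also have $|w_{p,e}|\le np(p-1)^3+1\le np^4$ and $\binom mk\le n^k$. Hence

$$|H(w_{p,e})|\le\sum_{k<s}(n^2p^4)^k\le(n^2p^4)^s.$$

The product of three seeds is less than $p^{3s}$. Since $p\le n^{1/3+o(1)}$, we conclude that

$$2|Z_p|\le2p\,(4n^4p^8)^s\le n^{(20/3+o(1))s}<n^{7s}$$

for large $n$. ∎

By (7), the residues of $Z_p$ modulo the primes in $\mathcal Q$ determine $Z_p$.

## 5. Working modulo one auxiliary prime

A primitive root modulo a prime $q$ can be found deterministically in time $q^{1/2+o(1)}$. Factor $q-1$ by trial division and test the candidates $2,3,\ldots$ in turn. By Burgess [3], the least primitive root is $O_\varepsilon(q^{1/4+\varepsilon})$.

The next lemma is Bluestein's method [2].

**Lemma 5.** *Let $q$ be an odd prime and let $G\in\mathbf F_q[X]$ have degree less than $q$. The list of all pairs $(x,G(x))$, $x\in\mathbf F_q$, can be computed in time $O(q\log^2q)$.*

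*Proof.* Write $G=\sum_kG_kX^k$, so that $G(0)=G_0$. Find a primitive root $\rho$. Since $ik=\binom{i+k}2-\binom i2-\binom k2$, we have

$$G(\rho^i)=\rho^{-\binom i2}\sum_{k=0}^{q-1}\Big(G_k\rho^{-\binom k2}\Big)\rho^{\binom{i+k}2}\qquad(0\le i<q-1).$$

The sum on the right is the coefficient of $z^{q-1+i}$ in

$$\Big(\sum_{k<q}G_k\rho^{-\binom k2}z^{q-1-k}\Big)\Big(\sum_{j<2q}\rho^{\binom j2}z^j\Big).$$

All required powers of $\rho$ and their inverses take $O(q)$ field operations, because $\rho^{\binom{j+1}2}=\rho^{\binom j2}\rho^j$. The bound follows from (A). ∎

Let $\mathcal I$ be the list of records

$$(p,\,e,\,e_0,\,e_1,\,e_2,\,u_{p,e},\,w_{p,e})\qquad(p\in\mathcal P,\ 0\le e<p-1),$$

ordered by $(p,e)$. By (5) it has $O(s\log n)$ records. It does not depend on $q$.

**Proposition 6.** *Let $q\in\mathcal Q$. Given $D$, the list $\mathcal I$, and all the seeds reduced modulo $q$, we can compute $Z_p\bmod q$ for all $p\in\mathcal P$ in total time $O(s\log^3n)$.*

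*Proof.* First compute the coefficients of $F$ and $H$ modulo $q$. Since $q>s$, the integers $1,\dots,s$ are invertible modulo $q$. The values $k!$, $f^k$, $\binom nk$ and $\binom mk$ for $k\le s$ thus follow from their first-order recurrences in $O(s)$ field operations. The residues of $B_0,\dots,B_{s-1}$ come from one series inversion:

$$\sum_{k<s}B_k\frac{z^k}{k!}=\Big(\sum_{k<s}\frac{z^k}{(k+1)!}\Big)^{-1}\qquad\text{in }\mathbf F_q[z]/(z^s).$$

We also reduce $D$, which has $O(s)$ bits. By (A), this stage takes time $O(s\log^2n)$.

Next, tabulate $F$ and $H$ on $\mathbf F_q$ by Lemma 5. Their degrees are less than $q$, and $q=O(s\log n)$, so this takes time $O(s\log^3n)$.

For each record of $\mathcal I$, compute $x=u_{p,e}p^{-1}$ and $y=w_{p,e}$ in $\mathbf F_q$. The inverse exists because $p\le s<q$. Then use (D) five times to attach to every record the residues

$$F(x),\quad H(y),\quad\gamma_{p,0,e_0},\quad\gamma_{p,1,e_1},\quad\gamma_{p,2,e_2}.$$

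There are $O(s\log n)$ requests. The polynomial tables have $q=O(s\log n)$ entries, and the seed table has $3h|\mathcal P|=O(s\log n)$ entries. This stage therefore takes time $O(s\log^3n)$.

Finally, scan the list, multiplying the five residues in each record and adding the products that belong to the same $p$. Multiply each sum by $p^s\bmod q$. By (9), the result is $Z_p\bmod q$. This takes $O(s\log n)$ field operations, hence time $O(s\log^3n)$. ∎

## 6. The algorithm

We now prove Theorem 1. The residues of all the seeds modulo all the primes in $\mathcal Q$ would exceed our space bound. We therefore process $\mathcal Q$ in batches, recomputing the seeds for each batch.

The long lists below are kept on their own tapes and, outside of sorting, are accessed sequentially. Subroutines run on separate work tapes, which are cleared after each call. A subroutine taking time $\widetilde O(s)$ uses space $\widetilde O(s)=o(n)$.

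**Step 1: setup.** Find $\mathcal P$, $\mathcal Q$, the primes up to $s$, and the prime factors of $d$ and $f$, using trial division and the von Staudt–Clausen theorem. Compute $d$, $D$, the primitive roots $g_p$ and the list $\mathcal I$.

Trial division up to $Q$ takes time $\widetilde O(Q^{3/2})=\widetilde O(n)$. Each record of $\mathcal I$ takes time $\log^{O(1)}n$, because $u_{p,e}=a+fj$ with $j=(g_p^{-e}-a)f^{-1}\bmod p$. The whole step takes time $\widetilde O(n)$ and space $\widetilde O(s)$.

**Step 2: compute all $Z_p\bmod q$.** Split $\mathcal Q$ into $O(h)$ batches of at most $t=\lceil s/h\rceil$ primes each. For each batch, do the following.

* **(a)** For each triple $(p,i,c)$ in turn, compute the seed $\gamma_{p,i,c}$ by inversion and binary powering modulo $p^s$. Reduce it modulo all primes $q$ in the batch, using (C). Append the records $(q,p,i,c,\gamma_{p,i,c}\bmod q)$ to a temporary list, and erase the seed.
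* **(b)** Sort the temporary list by $q$.
* **(c)** For each $q$ in the batch, read its records from the temporary list and apply Proposition 6. Append the records $(p,q,Z_p\bmod q)$, for $p\in\mathcal P$, to a result list.
* **(d)** Erase the temporary list.

*Space.* By (5), the temporary list has at most

$$3h|\mathcal P|\,t=O(s|\mathcal P|)=O(n)$$

records. The result list has at most $|\mathcal P||\mathcal Q|=O(n)$ records. By (D), storing and sorting these lists takes space $O(n\log n)$. Everything else fits in space $\widetilde O(s)$.

*Time.* Part (a) takes time $\widetilde O(s)$ per seed, hence $\widetilde O(h|\mathcal P|s)=\widetilde O(hn)$ per batch. Parts (b) and (d) take time $\widetilde O(n)$ per batch. Since $h=\widetilde O(n^{1/9})$, these three parts take time

$$\widetilde O(h^2n)=\widetilde O(n^{11/9})=o(n^{4/3})$$

over all batches. Part (c) applies Proposition 6 once for each $q\in\mathcal Q$. Its total time is

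$$O(|\mathcal Q|\,s\log^3n)=O(s^2\log^3n)=O(n^{4/3}\log^3n).$$

**Step 3: compute all $Y\bmod p^{s-2}$.** Sort the result list by $p$. For each $p$, recover $Z_p$ by Chinese remaindering, taking the representative of least absolute value. This is correct by (7) and Proposition 4.

The integer $pD$ has $p$-adic valuation exactly $2$. Proposition 4 therefore shows that $p^2\mid dZ_p$ and that

$$Y\equiv (D/p)^{-1}\,\frac{dZ_p}{p^2}\pmod{p^{s-2}}.$$

Store this residue as $y_p$, and erase $Z_p$. By (C), each $p$ takes time $\widetilde O(s)$. Including the sort, the step takes time $\widetilde O(n)$ and space $O(n\log n)$.

**Step 4: recover $Y$.** Start with $(y,M)=(0,1)$. For each $p\in\mathcal P$, put $\mu=p^{s-2}$ and update

$$y\leftarrow y+M\cdot\big((y_p-y)M^{-1}\bmod\mu\big),\qquad M\leftarrow M\mu.$$

This maintains $y\equiv Y\pmod M$ and $0\le y<M$. By (7), at the end $Y$ is the representative of $y$ modulo $M$ of least absolute value.

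By (6), all these integers have $O(n\log n)$ bits. Each update needs $O(1)$ arithmetic operations on such integers and one inversion of a residue modulo $\mu$. By (B) and (C), an update takes time $O(n\log^3n)$ and space $O(n\log n)$. There are $O(n^{1/3})$ updates, so the step takes time $O(n^{4/3}\log^3n)$.

**Step 5: output.** We have $B_n(a/f)=Y/(df^n)$. For $a=0$ and $f=1$, this fraction is already in lowest terms.

In general, the denominator has at most $n^{o(1)}$ distinct prime factors, all known from Step 1. For each of them, find the largest power dividing both numerator and denominator by binary search on the exponent, and cancel it. Each prime requires $O(\log^2n)$ operations of type (B). The step takes time $n^{1+o(1)}$ and space $O(n\log n)$.

Every step takes time $O(n^{4/3}\log^3n)$ and space $O(n\log n)$. This proves Theorem 1. ∎

*Proof of Corollary 2.* Use the definitions of $E_n$ and $B_{n,\chi}$, together with the classical identity

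$$E_n(x)=\frac{2}{n+1}\Big(B_{n+1}(x)-2^{n+1}B_{n+1}(x/2)\Big).$$

Represent the values of $\chi$ in a fixed basis of the number field over $\mathbf Q$. Each required number is then a linear combination of $O(1)$ values of $B_n(\cdot)$ or $B_{n+1}(\cdot)$ at fixed rational points, with explicit coefficients of $O(n)$ bits. Theorem 1 supplies these values for all large $n$. By (B), forming the combination and reducing it as in Step 5 takes time $n^{1+o(1)}$ and space $O(n\log n)$. ∎
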